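\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hph}{H_{\rm ph}}
\newcommand{\Hs}{H_{\rm s}}
\newcommand{\Ps}{P_{\rm s}}
\newcommand{\As}{A_{\rm s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Failure of the Coherent Infrared Picture]{On the Failure of the Coherent Infrared Picture for the Dressed Electron in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


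\begin{abstract}
We study a non-relativistic electron in a classical magnetic field, coupled to the quantized electromagnetic field without infrared regularization, at a total momentum or quasi-momentum $P$ where the lowest electronic level may be degenerate. Let $E(P)$ be the ground state energy of the reduced Hamiltonian $H(P)$. For small coupling $g\neq0$ and subluminal $P$, we prove that $H(P)$ has a ground state in at least one, and in only finitely many, irreducible representations of the photon field. The tangent cone of $E$ at $P$ is polyhedral, so no Dirac or Weyl cone of the lowest band survives the coupling. We then show that the Bloch--Nordsieck picture can fail. For the Pauli electron in a weak periodic helical magnetic field, $\nabla E(0)=0$, yet $H(0)$ has no ground state in the Fock representation or in any coherent representation. There is exactly one ground state, in a non-coherent representation. Its number of photons with energy above $\sigma$ grows like $\frac38\log\log(1/\sigma)$, and $E(q)-E(0)\sim-\frac{\sqrt{3\pi}}{4|g|}\,|q|\,(\log 1/|q|)^{-1/2}$. \textbf{MSC}: 81V10; 81Q10; 81T17
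\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of the infrared problem for an electron in a classical magnetic field begun by Amour, Faupin, Gr\'ebert and Guillot \cite{AFGG}, in a model taken from \cite{AGG}. Assuming that the lowest electronic level is simple, they prove two statements for small coupling and small total momentum. The reduced Hamiltonian has a ground state in Fock space exactly when the derivative of its ground state energy vanishes. In every case, a coherent shift of the photon field produces a representation in which a ground state exists. We ask what remains true without simplicity, and whether coherent photon clouds always solve the infrared problem.

The coherent description goes back to Bloch and Nordsieck \cite{BN}. It was made rigorous for the Nelson model by Fr\"ohlich \cite{Fr} and Pizzo \cite{Pizzo}, and for a free, weakly coupled electron in \cite{Chen,CF,CFP,FP}; see \cite{KM} for the semi-relativistic case. At arbitrary coupling, Hasler and Herbst \cite{HH1} exclude a Fock ground state when $\nabla E(P)$ exists and is not zero. Hasler and Siebert construct one at $P=0$ under an energy inequality of the form $E(P)\ge E(0)$ \cite{HS1}, and they construct a ground state in a coherent representation for almost every $|P|<1$ \cite{HS2}. Their approach is carried over to the Nelson model in \cite{HHS}. In these constructions the velocity of the dressed particle acts as a number on the ground states, and the infrared singularity is removed by the corresponding classical field.

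On a degenerate level the velocity is a triple of matrices, which need not commute. No classical field can then be subtracted. We first determine the general structure of the ground states in this situation. We then prove that the coherent description can fail, in the standard Pauli--Fierz model and at arbitrarily weak coupling, and we compute the laws which replace it.

The model is defined in Subsection \ref{ss:model}. The results are stated and discussed in Subsection \ref{ss:results}.

\subsection{The model}\label{ss:model}

Let $\mathbb L$ be a closed subgroup of $\R^3$. The classical vector potential $\mathcal A\in \mathrm{C}^1(\R^3;\R^3)$ and the real electrostatic potential $V$ are invariant under the translations in $\mathbb L$. We assume that $\nabla\wedge\mathcal A$ and $V$ are bounded. The geometry of \cite{AFGG} is $\mathbb L=\R e_3$, a free electron corresponds to $\mathbb L=\R^3$, and periodic fields correspond to a lattice.

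The mass of the electron, $\hbar$ and $c$ are equal to $1$. Let $\cF$ be the symmetric Fock space over $\mathrm L^2(\R^3\times\mathbb Z_2)$, with vacuum $\Omega$. We write $\bk=(k,\lambda)$, $\hat k=k/|k|$, $\Hph=\mathrm d\Gamma(|k|)$ and $P_{\rm ph}=\mathrm d\Gamma(k)$. The quantized fields are
\begin{equation*}
A(x)=\int G(\bk)\big[e^{-ik\cdot x}a^*(\bk)+e^{ik\cdot x}a(\bk)\big]d\bk,\qquad
G(\bk)=\frac{\epsilon^\lambda(\hat k)}{2\pi|k|^{1/2}}\one_{|k|\le\Lambda},
\end{equation*}
and $B=\nabla\wedge A$. Here $\Lambda>0$ is arbitrary, and $\epsilon^1,\epsilon^2,\hat k$ form a real orthonormal basis. Let $S$ be the vector of Pauli matrices. The Pauli--Fierz Hamiltonian is
\begin{equation*}
\tfrac12\big(-i\nabla-\mathcal A(x)-gA(x)\big)^2-\tfrac12S\cdot\big(\nabla\wedge\mathcal A(x)+gB(x)\big)+V(x)+\Hph .
\end{equation*}
With this normalization $g^2$ is the fine structure constant. Everything below also holds for a spinless electron, with $S=0$.

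Put $\cH_{\rm el}=\mathrm L^2(\R^3/\mathbb L;\mathbb C^2)$, $\mathsf p=-i\nabla-\mathcal A$ and $\mathcal V=V-\frac12S\cdot\nabla\wedge\mathcal A$. Conjugation by $e^{ix\cdot P_{\rm ph}}$, followed by the Bloch decomposition, leads to the reduced Hamiltonians on $\cH_{\rm el}\otimes\cF$:
\begin{equation}\label{eq:H}
H(P)=\tfrac12\Pi^2+\mathcal V-\tfrac g2S\cdot B+\Hph,\qquad \Pi=P+\mathsf p-P_{\rm ph}-gA,
\end{equation}
where $A=A(0)$ and $B=B(0)$. The operator $\Pi$ is the velocity of the electron. For small $|g|$, \eqref{eq:H} defines a closed form on $D(\Hph^{1/2})\cap\bigcap_jD(\mathsf p_j-P_{{\rm ph},j})$. We set $E(P)=\inf\spec H(P)$. The identity
\begin{equation}\label{eq:shift}
H(P+q)=H(P)+q\cdot\Pi+\tfrac12q^2
\end{equation}
shows that $E(P)-P^2/2$ is concave.

Let $\cF_\sigma$ be the Fock space of the modes $|k|\ge\sigma$ and let $\cH_\sigma=\cH_{\rm el}\otimes\cF_\sigma$. Keeping only these modes in \eqref{eq:H} defines $H_\sigma(P)$ and $\Pi_\sigma$ on $\cH_\sigma$. We put $E_\sigma(P)=\inf\spec H_\sigma(P)$. The elements of $\mathfrak A=\bigcup_{\sigma>0}\cB(\cH_\sigma)$ are called \emph{local}.

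By a \emph{representation} of the photon field we mean a Hilbert space $\cK$ carrying compatible normal unital representations of all the algebras $\cB(\cF_\sigma)$, in which the increasing limit $\Hph$ of the energies of the modes $|k|\ge\sigma$ is densely defined as a form. Thus $\cK=\cF_\sigma\otimes\cK^\sigma$ for every $\sigma>0$. The operators $P_{\rm ph}$, $A$ and $B$ are obtained as limits for $\sigma\to0$ and obey the usual bounds in terms of $\Hph$. Hence \eqref{eq:H} defines $H(P)$ on $\cH_{\rm el}\otimes\cK$. A \emph{ground state} in the representation $\cK$ is an eigenvector with eigenvalue $E(P)$.

If $\int|k||f(\bk)|^2d\bk<\infty$, the \emph{coherent representation} with profile $f$ is given by the operators $a(\bk)+f(\bk)$ on $\cF$. It is equivalent to the Fock representation if and only if $f\in\mathrm L^2$. The renormalized Hamiltonians of \cite{AFGG,HS2} are of this type.

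Let $h(P)=\frac12(P+\mathsf p)^2+\mathcal V$ and $e(P)=\inf\spec h(P)$. We work on a compact set $\mathcal S$ of momenta which satisfies:
\begin{itemize}
\item[$\mathbf{(H_0)}$] There are $d\in\mathbb N$, $\delta>0$ and $0\le\theta_0<1$ such that, for $P\in\mathcal S$, the spectral projection $\one(h(P)<e(P)+\delta)$ has rank at most $d$, and $e(P-k)\ge e(P)-\theta_0|k|$ for all $k\in\R^3$.
\end{itemize}
The last condition says that the electron is slower than light. In the geometry of \cite{AFGG}, $\mathbf{(H_0)}$ holds on compact subsets of $\{|P_3|<1\}$ as soon as the lowest transverse level is isolated and has finite multiplicity.

Our second hypothesis describes a Dirac point ($\nu=2$) or a Weyl point ($\nu=3$) protected by symmetry. Let $\tau=(\tau_1,\tau_2,\tau_3)$, where $\tau_1,\dots,\tau_\nu$ are anticommuting Hermitian $2\times2$ matrices of square $1$, and $\tau_3=0$ if $\nu=2$. For $q\in\R^3$ we write $q'=(q_1,\dots,q_\nu)$.
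\begin{itemize}
\item[$\mathbf{(H_1)}$] Hypothesis $\mathbf{(H_0)}$ holds for $\mathcal S=\{P\}$ with $d=2$, and there is an isometry $\iota_{\rm el}$ of $\mathbb C^2$ onto $\ker(h(P)-e(P))$ such that
\[
\iota_{\rm el}^*(P+\mathsf p)\iota_{\rm el}=v_{\rm el}\tau,\qquad v_{\rm el}>0 .
\]
There is a group of pairs $(U,R)$, with $U$ unitary on $\cH_{\rm el}$ and $R\in O(3)$, such that
\[
U^*(P+\mathsf p)U=R(P+\mathsf p),\qquad U^*SU=(\det R)RS,\qquad U^*\mathcal VU=\mathcal V .
\]
The matrices $D=\iota_{\rm el}^*U\iota_{\rm el}$ act irreducibly on $\mathbb C^2$. The only Hermitian triples $x$ satisfying $D^*xD=Rx$ for all pairs are the real multiples of $\tau$.
\end{itemize}
We let $R$ act on the photons as on transverse vector fields, and put $\mathcal U=U\otimes\Gamma(R)$. This operator commutes with $H_\sigma(P)$, and $\mathcal U^*\Pi_\sigma\mathcal U=R\Pi_\sigma$.

\subsection{Results and comments}\label{ss:results}

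Our first result requires no symmetry and allows any finite degeneracy.

\begin{theorem}\label{thm:general}
Assume $\mathbf{(H_0)}$. There is $g_0>0$ such that the following holds for $0<|g|\le g_0$ and $P\in\mathcal S$.
\begin{itemize}
\item[(i)] Up to equivalence, the irreducible representations in which $H(P)$ has a ground state form a finite non-empty family $\cK_1,\dots,\cK_r$. The dimensions $d_j$ of the spaces of ground states satisfy $d_1+\dots+d_r\le d$. The compression of $\Pi$ to the $j$-th space is a constant vector $u_j\in\R^3$.
\item[(ii)] As $q\to0$, $E(P+q)=E(P)+\min_ju_j\cdot q+o(|q|)$.
\item[(iii)] Suppose that, for some $u\in\R^3$, some $\beta>1/2$ and all small $q$,
\begin{equation}\label{eq:dini}
E(P+q)\ge E(P)+u\cdot q-\rC|q|\,\big|\log|q|\big|^{-\beta}.
\end{equation}
Then $r=1$, and $\cK_1$ is the coherent representation with profile
\[
f_u(\bk)=g\,G(\bk)\cdot u/(|k|-k\cdot u).
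\]
It is the Fock representation if and only if $u=0$.
\end{itemize}
\end{theorem}

Part (ii) is false for $g=0$. Near a Weyl point, for instance, $e(P+q)-e(P)\approx-v_{\rm el}|q|$. By (ii), a conical crossing of two bands is replaced by a plane or a wedge as soon as $g\neq0$. Condition \eqref{eq:dini} holds for almost every $P$, by Alexandrov's theorem. At those points the conclusions of \cite{AFGG} remain valid without simplicity. Our main theorem shows that the exponent $1/2$ cannot be reached.

The main ingredient is the following description of the velocity at low infrared cutoff. For $\sigma_n=\rho^n\sigma_0$ we replace the index $\sigma_n$ by $n$, and we set $M_n=1+(H_n(P)-E_n(P))/\sigma_n$.

\begin{theorem}\label{thm:flow}
Assume $\mathbf{(H_1)}$. There are $\rho,\sigma_0,g_0>0$ such that the following holds for $0<|g|\le g_0$. For every $n$ there is an isometry $\iota_n$ of $\mathbb C^2$ onto $\ker(H_n(P)-E_n(P))$ with $\mathcal U\iota_n=\iota_nD$ and $\iota_n^*\Pi_n\iota_n=v_n\tau$, where $v_n>0$. As $n\to\infty$,
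\begin{gather}
g^2v_n^2\log(1/\sigma_n)\longrightarrow\frac{3\pi}{8(\nu-1)},\label{eq:vn}\\
\|M_n^{-1/4}\Pi_nM_n^{-1/4}\|=O(v_n),\qquad
\|M_n^{-1/4}(\Pi_n\iota_n-v_n\iota_n\tau)\|=O(v_n^2).\label{eq:irrelevant}
\end{gather}
For every local $X$, the traceless part of the matrix $\iota_n^*X\iota_n$ tends to $0$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume $\mathbf{(H_1)}$. There is $g_0>0$ such that the following holds for $0<|g|\le g_0$.
\begin{itemize}
\item[(i)] $E$ is differentiable at $P$ and $\nabla E(P)=0$. More precisely, as $q\to0$,
\[
E(P+q)-E(P)=-\Big(\frac{3\pi}{8(\nu-1)}\Big)^{1/2}\frac{|q'|+o(|q|)}{|g|\sqrt{\log(1/|q|)}} .
\]
\item[(ii)] $H(P)$ has no ground state in the Fock representation, nor in any other coherent representation.
\item[(iii)] $H(P)$ has a ground state $\Psi$ in exactly one irreducible representation, and there it is non-degenerate. If $\|\Psi\|=1$, its reduced density matrix $\varrho_n$ on $\cH_n$ satisfies $\|\varrho_n-\frac12\iota_n\iota_n^*\|_1\to0$, and
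\[
\int_{|k|\ge\sigma}\|a(\bk)\Psi\|^2d\bk\sim\frac{\nu}{4(\nu-1)}\log\log(1/\sigma),\qquad\sigma\to0 .
\]
\end{itemize}
\end{theorem}

The case $\nu=2$ is modelled on the Dirac points of honeycomb potentials \cite{FW}. The case $\nu=3$ occurs for a Pauli electron in a magnetic field alone.

\begin{prop}\label{prop:example}
Let $\mathbb L=2\pi\mathbb Z^3$, $V=0$ and $\mathcal A=t\,\mathsf b$, where
\[
\mathsf b(x)=(\sin x_3+\cos x_2,\ \sin x_1+\cos x_3,\ \sin x_2+\cos x_1).
\]
For small $t\ne0$, Hypothesis $\mathbf{(H_1)}$ holds at $P=0$, with $\nu=3$ and $v_{\rm el}=3t^2+O(t^3)$.
\end{prop}

Thus three familiar properties fail in the standard model. The condition $\nabla E=0$ does not imply the existence of a Fock ground state. No coherent shift restores the ground state. The energy is not of class $\mathrm C^{1+\gamma}$ at $P$ for any $\gamma>0$, although it is differentiable there. The constants in Theorem \ref{thm:main} depend neither on the classical fields nor on $\Lambda$, and the one in (iii) does not even depend on the charge. The double degeneracy, which holds for every positive infrared cutoff, disappears in the limit. It becomes one bit of entanglement between the modes above and below $\sigma_n$.

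The mechanism is a running of the marginal coupling $gv_n$, which for a free electron tends to a constant without logarithmic corrections \cite{Chen}. The corresponding one-loop equation is familiar to physicists from a spin coupled to several Ohmic baths \cite{CN}. The rigorous multiscale analyses known to us concern cases where the marginal term is scalar or cancels \cite{Chen,CFP,HH2,BBKM}, or degenerate levels with an infrared regular coupling \cite{HL}.

The limitations are as follows. All our results require small coupling. The non-coherent momenta are exceptional, as Theorem \ref{thm:general}(iii) shows they must be. Our example lies outside the hypotheses of \cite{AFGG} and \cite{HS1}, and does not contradict these papers.

Several ideas are borrowed. Ground states are constructed as limits of states on the local algebra, as in \cite{Fr,CF}. That soft photons superselect the velocity is a principle of \cite{FMS,Bu}, and we derive it from a limit in the pull-through formula similar to the one in \cite{HH1}. The proof of Theorem \ref{thm:general}(iii) follows \cite{AFGG,HS2}. Momentum shells are added one at a time as in \cite{Pizzo,CFP}, and the gap is obtained from the min-max principle as in \cite{AFGG}.

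Theorem \ref{thm:general} is proved in Section \ref{sec:general}. Theorem \ref{thm:main} and Proposition \ref{prop:example} are proved in Section \ref{sec:main}. The appendix contains the gap estimates and the proof of Theorem \ref{thm:flow}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We assume that $P\in\mathcal S$ and that $|g|$ is small, and we omit $P$ from the notation when possible. Positive constants $\rC$ are independent of $g$, $P$, $\sigma$ and the representation. We put $\theta=(1+\theta_0)/2$, $\gamma=(1-\theta)/2$, and
\begin{gather*}
T_\sigma=H_\sigma-E_\sigma,\qquad M_\sigma=1+T_\sigma/\sigma,\\
\|X\|_\sigma=\|M_\sigma^{-1/4}XM_\sigma^{-1/4}\|,\qquad
w_\sigma=\sigma^{1/2}+\max_j\|\Pi_{\sigma,j}\|_\sigma .
\end{gather*}
We shall compare $H_\sigma$ with an operator $H'$ which also contains softer modes. This is either $H_{\sigma'}$ with $\sigma'<\sigma$, or $H$ in some representation. Let $\Pi'$ be its velocity and $E'=\inf\spec H'$. The contributions of the additional modes to $\Hph,P_{\rm ph},A,B$ are denoted by $\Hs,\Ps,\As,B_{\rm s}$. Note that $|\Ps|\le\Hs$. We define $L$ and $W$ by
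\[
L=H_\sigma(P-\Ps)+\Hs-E_\sigma,\qquad H'=E_\sigma+L+W .
\]
The next two statements are proved in Subsection \ref{ss:gap}.

\begin{lemma}\label{lm:soft}
There is $0<k_0\le\min(1,\Lambda,\delta)$ such that the following holds for $\sigma\le k_0$, with $\chi=\one(\Hs\le k_0)$.
\begin{itemize}
\item[(a)] $L\ge(1-\theta)\Hs$ and $L\ge\rC^{-1}\min(T_\sigma,1)$. On $\Ran\chi$,
\[
\rC^{-1}(T_\sigma+\Hs)\le L\le\rC(T_\sigma+\Hs).
\]
\item[(b)] $\Pi'=\Pi_\sigma\chi+Z$, where $\|Z\phi\|\le\rC\|(L+\sigma)^{1/2}\phi\|$.
\item[(c)] $w_\sigma\le\rC$, $\pm W\le\rC|g|w_\sigma(L+\sigma)$ and $|E'-E_\sigma|\le\rC|g|w_\sigma\sigma$.
\item[(d)] In every representation, $H(P')\ge E(P')$ for all $P'\in\R^3$, and $E(P)=\inf\spec H(P)$. Moreover $E(P-k)\ge E(P)-\theta|k|$ for all $k$, and, for large $t$,
\[
\big\|\big[(H(P')+t)^{-1}-(H_\sigma(P')+t)^{-1}\big]\phi\big\|\le\rC_t\big(\sigma^{1/2}\|\phi\|+\|\min(\Hs,1)\phi\|\big).
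\]
\end{itemize}
\end{lemma}

\begin{prop}\label{prop:gap}
Fix $0<\rho\le1/2$ and $0<\sigma_0\le k_0$. For small $|g|$, the projections $\cP_n=\one(T_n<\gamma\sigma_n)$ on $\cH_n$ have rank at most $d$ for all $n\ge0$.
\end{prop}

From (c) and (a) we obtain, with $\cP_n^\perp=1-\cP_n$,
\begin{gather}
\tfrac12L-\rC|g|w_\sigma\sigma\le H'-E'\le2L+\rC|g|w_\sigma\sigma,\label{eq:compare}\\
\cP_n^\perp\le\rC\sigma_n^{-1}(H'-E')+\rC|g|w_n .\label{eq:weight}
\end{gather}

Let $\Psi$ be a ground state in some representation, and let $\tilde G=-ik\wedge G$. For almost every $\bk$,
\begin{equation}\label{eq:pull}
\big(H(P-k)-E+|k|\big)a(\bk)\Psi=g\big(G(\bk)\cdot\Pi+\tfrac12S\cdot\tilde G(\bk)\big)\Psi .
\end{equation}
This is the usual pull-through formula \cite{Ge,HH1}. It only involves the factor $\cF_\sigma$ with $\sigma<|k|$, and so holds in every representation. (One tests the eigenvalue equation against $a^*(h)\phi$, with $\phi$ of bounded field energy, and removes this restriction using $\|[\zeta(\Hph/t),A]\|=O(t^{-1/2})$ for $\zeta\in\mathrm C_0^\infty$.)

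The operator on the left of \eqref{eq:pull} is at least $(1-\theta)|k|$, by (d). For small $|k|$ it is also at least $\frac12(H-E)-\rC|k|$, by \eqref{eq:shift} and $\Pi^2\le\rC(H-E+1)$. Hence, for small $|k|$,
\begin{equation}\label{eq:lower}
H(P-k)-E+|k|\ge\rC^{-1}(H-E+|k|).
\end{equation}

We begin with the existence of ground states.

\begin{lemma}\label{lm:limit}
Let $\psi_l\in\cH_{\rm el}\otimes\cF$ be unit vectors such that $(\psi_l,H\psi_l)\to E$. There is a normalized ground state $\Psi$, in some representation, such that
\begin{equation}\label{eq:lsc}
(\Psi,H(P')\Psi)\le\limsup_{l}(\psi_l,H(P')\psi_l)\qquad\text{for all }P'\in\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be the limit of the states $(\psi_l,\cdot\,\psi_l)$ on $\mathfrak A$ along a free ultrafilter. By \eqref{eq:compare} and (a), $\omega(\min(T_m,1))\le\rC\sigma_m$. Thus $\omega(\one(T_m>\sigma_m^{1/2}))\to0$, and the same is true for every positive functional $\omega'\le\omega$. Apply \eqref{eq:weight} with $H'=H_m$ on the range of $\one(T_m\le\sigma_m^{1/2})$, and let $m\to\infty$. We obtain $\omega'(\cP_n^\perp)\le\rC|g|\,\omega'(1)$. Therefore
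\begin{equation}\label{eq:half}
\omega'(\cP_n)\ge\tfrac12\omega'(1)\qquad\text{for all }n\text{ and }0\le\omega'\le\omega .
\end{equation}

Let $\omega_m$ be the normal part of the restriction of $\omega$ to $\cB(\cH_m)$. Then $\omega_{m+1}\le\omega_m$ on $\cB(\cH_m)$. Hence $\omega_\infty=\lim_m\omega_m$ exists and is normal on each $\cB(\cH_n)$. Put $\omega'=\omega-\omega_\infty$. Since $\cP_n$ has finite rank,
\[
\omega'(\cP_n)=(\omega_n-\omega_\infty)(\cP_n)\le\omega_n(1)-\omega_\infty(1)\longrightarrow0 .
\]
By \eqref{eq:half}, $\omega'=0$. So $\omega$ is normal on each $\cB(\cH_n)$.

The GNS space of $\omega$ is therefore of the form $\cH_{\rm el}\otimes\cK$, with normal representations of all $\cB(\cF_\sigma)$. The cyclic vector $\Psi$ has finite field energy, since $(\psi_l,\Hph\psi_l)$ is bounded. So do the vectors $X\Psi$, where $X\in\cB(\cH_n)$ takes values in a subspace of bounded field energy, and these vectors are dense. Thus $\cK$ is a representation.

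For the modes below $\sigma_n$ we have $\limsup_l(\psi_l,\Hs\psi_l)\le\rC\sigma_n$ by \eqref{eq:compare}, and $(\Psi,\Hs\Psi)\to0$ as $n\to\infty$. By (d), it follows that
\[
(\psi_l,(H(P')+t)^{-1}\psi_l)\longrightarrow(\Psi,(H(P')+t)^{-1}\Psi)
\]
along the ultrafilter. Since $t-t^2(x+t)^{-1}$ increases to $x$ as $t\to\infty$, we get \eqref{eq:lsc}. The case $P'=P$ shows that $\Psi$ is a ground state.
\end{proof}

Given a representation, let $\cM$ be the von Neumann algebra generated by $\mathfrak A$, and let $\cP$ be the projection onto the ground states. The operators $H$ and $\Pi$ are affiliated with $\cM$. Hence $\cP\in\cM$, and the components of $\mathsf v=\cP\Pi\cP$ belong to $\cP\cM\cP$. By \eqref{eq:shift} and (d), $\|\hat k\cdot\mathsf v\|\le\theta$ for every unit vector $\hat k$.

\begin{lemma}\label{lm:finite}
The algebra $\cP\cM\cP$ contains at most $d$ mutually orthogonal non-zero projections. In particular it is a finite direct sum of matrix algebras.
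\end{lemma}

\begin{proof}
Suppose that $p_1,\dots,p_{d+1}$ are such projections, and choose unit vectors $\Psi_j\in\Ran p_j$. By Kaplansky's theorem, $\sum_jjp_j$ can be approximated on these vectors by a self-adjoint $X\in\cB(\cH_n)$. The spectral projections $p_j'=\one(|X-j|<1/2)$ are mutually orthogonal, and we may assume that $\|p_j'\Psi_j\|\ge1-|g|^{1/2}$. By \eqref{eq:weight}, $\|\cP_n^\perp\Psi_j\|\le\rC|g|^{1/2}$. Hence $\|p_j'\cP_n\|\ge1-\rC|g|^{1/2}$. Taking traces in $\cH_n$,
\[
d\ge\sum_j\tr(\cP_np_j')\ge(d+1)(1-\rC|g|^{1/2})^2 ,
\]
which is false for small $|g|$.
\end{proof}

The next lemma is where $g\ne0$ is used.

\begin{lemma}\label{lm:central}
If $g\neq0$, the components of $\mathsf v$ lie in the center of $\cP\cM\cP$.
\end{lemma}

\begin{proof}
Fix $\hat k$ and a vector $\phi$, and let $z=|k|(H(P-k)-E+|k|)^{-1}\phi$. By \eqref{eq:lower}, $z$ is bounded and $\|(H-E)^{1/2}z\|\to0$ as $|k|\to0$. So every weak limit point of $z$ lies in $\Ran\cP$. For $\Psi'\in\Ran\cP$, \eqref{eq:shift} gives
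\[
\big((1-\hat k\cdot\Pi+|k|/2)\Psi',z\big)=(\Psi',\phi).
\]
Hence $z$ converges weakly to $(1-\hat k\cdot\mathsf v)^{-1}\cP\phi$. By \eqref{eq:pull}, for $\Psi\in\Ran\cP$,
\[
|k|^{3/2}a(\bk)\Psi\longrightarrow\frac g{2\pi}\,\mathsf B(\hat k,\epsilon^\lambda)\Psi,\qquad
\mathsf B(\hat k,\epsilon)=(1-\hat k\cdot\mathsf v)^{-1}\epsilon\cdot\mathsf v ,
\]
weakly, and the left side is bounded by $\rC\|\Psi\|$.

For a bounded function $\varphi(\hat k,\lambda)$, set
\[
h_m(\bk)=m^{-1}|k|^{-3/2}\varphi(\hat k,\lambda)\one_{e^{-2m}\le|k|\le e^{-m}},\qquad
\Phi_m=a(h_m)+a^*(h_m).
\]
Then $\|h_m\|\to0$ and $\Phi_m\cP$ is uniformly bounded. Moreover $\cP\Phi_m\cP$ converges weakly to $\frac g{2\pi}(\mathsf B_\varphi+\mathsf B_\varphi^*)$, where $\mathsf B_\varphi=\sum_\lambda\int\bar\varphi\,\mathsf B(\hat k,\epsilon^\lambda)\,d\hat k$.

The unitaries $e^{it\Phi_m}\in\cM$ commute with any given local operator for large $m$. Their weak limit points therefore lie in the center of $\cM$. Since
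\[
\cP e^{it\Phi_m}\cP=\cP+it\cP\Phi_m\cP+O(t^2)
\]
uniformly in $m$, the operator $\mathsf B_\varphi+\mathsf B_\varphi^*$ is central in $\cP\cM\cP$. As $\varphi$ is an arbitrary complex function, it follows by linearity and continuity that $\mathsf B(\hat k,\epsilon)$ is central whenever $\epsilon\perp\hat k$.

In each matrix summand of $\cP\cM\cP$ we thus have $\epsilon\cdot\mathsf v=c\,(1-\hat k\cdot\mathsf v)$, with a scalar $c$ depending on $\hat k$ and $\epsilon$. Write $\mathsf v=u+\mathsf v^0$, with $u\in\R^3$ and $\mathsf v^0$ traceless. Then
\[
c=\epsilon\cdot u/(1-\hat k\cdot u),\qquad(\epsilon+c\hat k)\cdot\mathsf v^0=0 .
\]
This gives $\epsilon\cdot\mathsf v^0=0$ for every $\epsilon\perp u$. If $u\neq0$, the choice $\epsilon\parallel u$, $\hat k\perp u$ gives the same for the remaining direction. So $\mathsf v^0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
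(i) By Lemma \ref{lm:limit}, some representation has $\cP\neq0$. In any such representation, $\cP$ is a finite sum of minimal projections of $\cM$, by Lemma \ref{lm:finite}. A vector in the range of one of them generates an irreducible subrepresentation containing a ground state.

Consider next a finite direct sum of inequivalent irreducible representations $\cK_j$. There $\cP\cM\cP$ is the direct sum of the algebras of all bounded operators on the spaces of ground states. Lemma \ref{lm:finite} gives $\sum_jd_j\le d$, and Lemma \ref{lm:central} gives the vectors $u_j$. The decomposition into minimal projections also shows that $(\Psi,\Pi\Psi)$ lies in the convex hull of the $u_j$, for every normalized ground state $\Psi$ in every representation.

(ii) By concavity, the one-sided directional derivative $\partial_qE(P)$ exists, and $E(P+q)=E(P)+\partial_qE(P)+o(|q|)$. By \eqref{eq:shift} and (d), $\partial_qE(P)\le u_j\cdot q$ for all $j$.

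Conversely, let $t_l\downarrow0$ and choose unit vectors $\psi_l$ in Fock space with
\[
(\psi_l,H(P+t_lq)\psi_l)\le E(P+t_lq)+t_l^2 .
\]
By \eqref{eq:shift}, $(\psi_l,H\psi_l)\to E$ and $\limsup_lq\cdot(\psi_l,\Pi\psi_l)\le\partial_qE(P)$. Lemma \ref{lm:limit} with $P'=P+q$ yields a ground state with $q\cdot(\Psi,\Pi\Psi)\le\partial_qE(P)$. Hence $\min_ju_j\cdot q\le\partial_qE(P)$.

(iii) By (ii), every $u_j$ equals $u$, so $|u|\le\theta$. By \eqref{eq:shift}, \eqref{eq:dini} and (d), each component of $\Pi-u$ satisfies
\[
\pm(\Pi-u)\le t^{-1}(H-E)+\rC|\log t|^{-\beta}
\]
for small $t>0$. Taking $t=|k|^{1/2}$, we obtain for a normalized ground state $\Psi$ in $\cK_j$
\[
\|(H-E+|k|)^{-1/2}(\Pi-u)\Psi\|\le\rC|k|^{-1/2}\big|\log|k|\big|^{-\beta}.
\]
On the other hand, \eqref{eq:pull} and \eqref{eq:shift} give
\[
(H(P-k)-E+|k|)(a(\bk)-f_u(\bk))\Psi=(gG+f_uk)\cdot(\Pi-u)\Psi+O(|k|^{1/2}).
\]
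By \eqref{eq:lower}, $\|(a(\bk)-f_u(\bk))\Psi\|\le\rC|k|^{-3/2}|\log|k||^{-\beta}$ for small $|k|$. This is square integrable at the origin. Hence, for small $\sigma$, $\Psi$ has a non-zero component annihilated by all $a(\bk)-f_u(\bk)$ with $|k|<\sigma$. It follows that $\cK_j$ contains a vacuum for $a-f_u$. Being irreducible, it is the coherent representation with profile $f_u$. Finally, $f_u\in\mathrm L^2$ if and only if $u=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Here $g\neq0$ is fixed, and constants may depend on it. We use Theorem \ref{thm:flow}. By Proposition \ref{prop:gap}, $\cP_n=\iota_n\iota_n^*$, and by \eqref{eq:irrelevant}, $w_n=O(v_n)$.

We apply Lemma \ref{lm:soft} with $\sigma=\sigma_n$ and $H'=H$. Put
\[
\ell=(L/\sigma_n)^{1/2},\qquad\|\phi\|_\pm=\|(1+\ell^2)^{\pm1/2}\phi\|,\qquad
\hat\tau=\iota_n\tau\iota_n^*\otimes\chi .
\]
By the gap and (a), $\|M_n^{1/4}\cP_n^\perp\chi\phi\|\le\rC\|\ell\phi\|$. Decomposing $\Pi_n$ along $\cP_n$ and $\cP_n^\perp$, and using \eqref{eq:irrelevant} and (b), we obtain
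\begin{equation}\label{eq:Y}
\Pi=v_n\hat\tau+Y,\qquad
|(\phi,Y\phi')|\le\rC v_n\|\ell\phi\|\|\ell\phi'\|+\rC v_n^2\|\phi\|_+\|\phi'\|_+ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The energy.} For small $q\ne0$, let $n$ be the largest integer with $\sigma_n\ge|q|v_n^{1/2}$. By \eqref{eq:vn}, $\sigma_n\le\rC|q|v_n^{1/2}$ and $\log(1/\sigma_n)\sim\log(1/|q|)$. In Fock space,
\[
H(P+q)-E_n=L+v_nq\cdot\hat\tau+\big(W+q\cdot Y+q^2/2\big).
\]
By (c) and \eqref{eq:Y}, the bracket lies between $\pm\rC(v_n^{1/2}L+v_n^{3/2}|q|)$. Hence, for large $n$,
\[
E(P+q)-E_n\ge-v_n|q'|-\rC v_n^{3/2}|q| .
\]
The trial vector $\iota_n\phi\otimes\Omega$, with $q\cdot\tau\phi=-|q'|\phi$, is annihilated by $L$ and gives the matching upper bound. Since $|E-E_n|\le\rC v_n\sigma_n$, we get
\[
E(P+q)-E(P)=-v_n|q'|+O(v_n^{3/2}|q|).
\]
Together with \eqref{eq:vn}, this proves (i).

\emph{Uniqueness.} Let $\Psi$ be a normalized ground state in any representation. By \eqref{eq:weight}, $\|\cP_n^\perp\Psi\|^2\le\rC v_n\to0$. The last statement of Theorem \ref{thm:flow} then gives, for local $X$,
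\begin{equation}\label{eq:state}
(\Psi,X\Psi)=\lim_{n\to\infty}\tfrac12\tr(\iota_n^*X\iota_n).
\end{equation}
Thus all ground states, in all representations, define the same state on $\mathfrak A$. In Theorem \ref{thm:general}(i) we must have $r=1$ and $d_1=1$.

The state \eqref{eq:state} is invariant under the operators $\mathcal U$. By Schur's lemma, $\iota_n^*\varrho_n\iota_n$ is a scalar. Its trace tends to $1$, so
\begin{equation}\label{eq:mixed}
\|\varrho_n-\tfrac12\cP_n\|_1\longrightarrow0 .
\end{equation}

\emph{Absence of coherent ground states.} Suppose that $\Psi$ lies in a coherent representation, with profile $f$. For $m>n$, let $\Omega_{n,m}$ be the coherent vector with this profile in the Fock space of the modes $\sigma_m\le|k|<\sigma_n$. Let $p_{n,m}$ be the projection onto it. In the representation $a+f$ on $\cF$, the operator $p_{n,m}$ projects onto the vectors with no quanta in these modes. Hence $\sup_m\|(1-p_{n,m})\Psi\|\to0$ as $n\to\infty$.

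Put $\Theta=\cP_n\otimes p_{n,m}$. Then $\tr(\varrho_m(1-\Theta))\to0$ as $n\to\infty$, uniformly in $m$. By \eqref{eq:mixed} we can fix $n$ so that
\[
\|(1-\Theta)\iota_m\|^2\le1/4\qquad\text{for all }m>n .
\]
The local operator $X=\iota_n\tau_1\iota_n^*$ commutes with $\Theta$. With the $2\times2$ matrix $J=(\iota_n\otimes\Omega_{n,m})^*\iota_m$, we have
\[
J^*J\ge3/4,\qquad\|\iota_m^*X\iota_m-J^*\tau_1J\|\le1/4 .
\]
So, for every $m>n$, the matrix $\iota_m^*X\iota_m$ has an eigenvalue $\ge1/2$ and an eigenvalue $\le-1/2$. This contradicts the last statement of Theorem \ref{thm:flow}, and (ii) follows.

\emph{The number of photons.} Let $\sigma_{n+1}\le|k|<\sigma_n$, $\epsilon=\epsilon^\lambda(\hat k)$ and $z=\epsilon\cdot\hat\tau\,\Psi$. All limits below are for $n\to\infty$, uniformly in $\bk$. By \eqref{eq:compare}, $\|\ell\Psi\|\to0$. Since $\hat\tau$ commutes with $T_n$ and $\Hs$, (a) gives $\|\ell z\|\to0$. Also
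\[
\|z\|^2=|\epsilon'|^2\|\cP_n\chi\Psi\|^2=|\epsilon'|^2+o(1).
\]

Let $K=(H(P-k)-E+|k|)/|k|$. By \eqref{eq:lower} and \eqref{eq:compare}, $K\ge\rC^{-1}(1+\ell^2)$. We have
\[
Kz-z=|k|^{-1}(H-E)z-\hat k\cdot\Pi z+|k|z/2 .
\]
Thus \eqref{eq:compare} and \eqref{eq:Y} give $\|Kz-z\|_-\to0$, whence $K^{-1}z-z\to0$. From \eqref{eq:Y} we also get $\|\epsilon\cdot\Pi\Psi-v_nz\|_-=o(v_n)$. Now \eqref{eq:pull} becomes
\[
a(\bk)\Psi=\frac g{2\pi|k|^{3/2}}K^{-1}\big(\epsilon\cdot\Pi\Psi+O(|k|)\big)
=\frac{gv_n}{2\pi|k|^{3/2}}\big(z+o(1)\big).
\]
Since $\sum_\lambda\int|\epsilon^\lambda(\hat k)'|^2d\hat k=8\pi\nu/3$, \eqref{eq:vn} yields
\[
\sum_\lambda\int\|a(\bk)\Psi\|^2|k|^2d\hat k\sim\frac{2\nu g^2v_n^2}{3\pi|k|}
\sim\frac{\nu}{4(\nu-1)}\,\frac1{|k|\log(1/|k|)} .
\]
Integration over $|k|\ge\sigma$ completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
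We write $\langle\cdot\rangle$ for the average over the torus. One checks that
\[
\nabla\cdot\mathsf b=0,\quad\nabla\wedge\mathsf b=\mathsf b=-\Delta\mathsf b,\quad
\langle\mathsf b_j\mathsf b_l\rangle=\delta_{jl},\quad\langle\mathsf b\wedge\partial_j\mathsf b\rangle=-e_j .
\]
Since $h(k)=\frac12(S\cdot(k+\mathsf p))^2$, we have $\sqrt{2e(k)}\ge\sqrt{2e(0)}-|k|$. A constant trial function gives $e(0)\le3t^2/2$. Hence $e(k)\ge e(0)-\sqrt3|t||k|$ for all $k$.

The relation $\mathsf b(Rx+c)=R\,\mathsf b(x)$ holds for the cyclic permutation of the axes with $c=0$. It also holds for $R=\mathrm{diag}(1,-1,-1)$ with $c=(\pi,0,\pi)$. In both cases define $U$ by $(U\phi)(Rx+c)=D\phi(x)$, where $D\in SU(2)$ and $D^*SD=RS$. These pairs generate a group with the covariance properties required in $\mathbf{(H_1)}$. The rotations form the tetrahedral group, which is absolutely irreducible on $\R^3$, and the matrices $D$ are irreducible on $\mathbb C^2$. Therefore the covariant Hermitian triples are the real multiples of $S$.

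For $t=0$, the lowest eigenvalue of $h(0)$ is isolated, and its eigenspace consists of the constant spinors. By analytic perturbation theory and Schur's lemma, it remains isolated and double for small $t$. Its eigenspace is the range of an intertwining isometry $\iota_{\rm el}=1+tS\cdot\mathsf b+O(t^2)$. Therefore
\[
\iota_{\rm el}^*\mathsf p_j\iota_{\rm el}
=t^2S\cdot\langle\mathsf b\wedge\partial_j\mathsf b\rangle-2t^2S\cdot\langle\mathsf b_j\mathsf b\rangle+O(t^3)
=-3t^2S_j+O(t^3).
\]
This triple is covariant, so the proposition follows with $\tau=-S$.
\end{proof}

\appendix

\section{Flow of the effective velocity}

We first prove the estimates stated at the beginning of Section \ref{sec:general}. We then compute the effect of one momentum shell on an observable, and iterate.

\subsection{Existence of a spectral gap}\label{ss:gap}

We claim that, for small $|g|$,
\begin{equation}\label{eq:sub}
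E_\sigma(P-k)\ge E_\sigma(P)-\theta|k|\qquad(P\in\mathcal S,\ k\in\R^3,\ \sigma>0).
\end{equation}
For $g=0$, Hypothesis $\mathbf{(H_0)}$ gives $E_\sigma(P)=e(P)$ and $E_\sigma(P-k)\ge e(P)-\theta_0|k|$. The interaction is a form perturbation of relative size $\rC|g|$, uniformly in $\sigma$ and in the momentum. Hence
\[
E_\sigma(P-k)-E_\sigma(P)\ge-\theta_0|k|-\rC|g| .
\]
This proves \eqref{eq:sub} for $|k|\ge k_1=(1-\theta_0)/2$. For $|k|<k_1$, concavity of $E_\sigma(P-k)-k^2/2$ gives the lower bound $-(\theta_0+k_1/2+\rC|g|/k_1)|k|\ge-\theta|k|$.

We shall use the following consequence of the Heinz inequality. If $X$ is symmetric, $N\ge0$ and $\|X\phi\|\le\|N\phi\|$ for all $\phi\in D(N)$, then $\pm X\le N$.

\begin{proof}[Proof of Lemma \ref{lm:soft}]
(a) The first bound follows from \eqref{eq:sub} and $|\Ps|\le\Hs$. We have
\[
L=T_\sigma-\Ps\cdot\Pi_\sigma+\tfrac12\Ps^2+\Hs,\qquad\pm k\cdot\Pi_\sigma\le\rC|k|(T_\sigma+1).
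\]
Put $\tilde\chi=\one(\Hs\le2k_0)$. For small $k_0$, it follows that
\[
\tfrac12T_\sigma-\rC\Hs\le L\le\tfrac32T_\sigma+\rC\Hs\qquad\text{on }\Ran\tilde\chi .
\]
With the first bound, this shows that $L$ and $T_\sigma+\Hs$ are comparable on $\Ran\tilde\chi$. On $\Ran(1-\chi)$ we have $L\ge(1-\theta)k_0$. This proves (a).

(b) Let $\Pi^\sharp=\Pi_\sigma-\Ps$. Then $\Pi^\sharp=\Pi_\sigma\chi+Z^\sharp$, with $Z^\sharp=-\Ps\chi+\Pi^\sharp(1-\chi)$. Since $(\Pi^\sharp)^2\le\rC(L+1)$, (a) gives $\|Z^\sharp\phi\|\le\rC\|L^{1/2}\phi\|$. The usual field estimates read
\begin{equation}\label{eq:As}
\|\As\phi\|+\sigma^{-1}\|B_{\rm s}\phi\|\le\rC\sigma\|N^{1/2}\phi\|,\qquad N=1+\Hs/\sigma .
\end{equation}
So (b) holds with $Z=Z^\sharp-g\As$.

(c) The bound $w_\sigma\le\rC$ follows from $\Pi_\sigma^2\le\rC M_\sigma$. We have
\[
(\phi,W\phi)=-g\,\mathrm{Re}(\Pi^\sharp\phi,\As\phi)+\tfrac{g^2}2\|\As\phi\|^2-\tfrac g2(\phi,S\cdot B_{\rm s}\phi).
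\]
By \eqref{eq:As}, the last two terms and the contribution of $Z^\sharp$ are bounded by $\rC|g|\sigma^{1/2}(\phi,(L+\sigma)\phi)$. In the remaining term, $\Pi_\sigma$ and $\As$ act on different tensor factors, and $\chi\As=\chi\As\tilde\chi$. Since $\pm\As\le\rC\sigma N^{1/2}$,
\[
|(\Pi_\sigma\chi\phi,\As\phi)|\le\rC w_\sigma\sigma\,\|M_\sigma^{1/4}N^{1/4}\tilde\chi\phi\|^2
\le\rC w_\sigma(\phi,(L+\sigma)\phi).
\]
Here we used $2M_\sigma^{1/2}N^{1/2}\le M_\sigma+N$ and the proof of (a). This is the bound on $W$.

Next, $\inf\spec\Hs=0$. Indeed, the modes in $[\sigma',\sigma)$ may be put in their vacuum, and the energy of the modes below $\sigma'$ tends to $0$ with $\sigma'$ on vectors of finite field energy. By (a), $\inf\spec L=0$. The bound on $|E'-E_\sigma|$ follows.

(d) For any $P'$, let $H^\sharp=H_\sigma(P'-\Ps)+\Hs$. By \eqref{eq:As},
\[
\pm(H(P')-H^\sharp)\le\rC|g|\sigma^{1/2}(H^\sharp+\rC).
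\]
In every representation, $H^\sharp\ge\inf_k(E_\sigma(P'-k)+|k|)$. In the Fock representation this number equals $\inf\spec H^\sharp$, because the joint spectrum of $(\Hs,\Ps)$ contains all the points $(|k|,k)$. Letting $\sigma\to0$ gives $H(P')\ge E(P')$.

By (c), $E_\sigma(P)\to\inf\spec H(P)$ in every representation. This gives the equality at $P$ and, with \eqref{eq:sub}, the bound on $E(P-k)$. Finally, for $|k|\le s$, the resolvents of $H_\sigma(P'-k)+s$ and $H_\sigma(P')$ at $-t$ differ by at most $\rC_t\min(s,1)$. The resolvent estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
For $n=0$ and $g=0$, the $(d+1)$-th min-max value of $T_0$ is at least $\min(\delta,(1-\theta_0)\sigma_0)\ge2\gamma\sigma_0$. It stays above $\gamma\sigma_0$ for small $|g|$.

Suppose that $\cP_n$ has rank at most $d$, and apply Lemma \ref{lm:soft} with $H'=H_{n+1}$. On the vacuum of the new shell, $L=T_n$. On the orthogonal complement of that sector, $L\ge(1-\theta)\sigma_{n+1}$. Hence
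\begin{equation}\label{eq:Lgap}
L\ge2\gamma\sigma_{n+1}\big(1-\cP_n\otimes|\Omega\rangle\langle\Omega|\big).
\end{equation}
By (c), $T_{n+1}\ge(1-\rC|g|)L-\rC|g|\sigma_n$. So the $(d+1)$-th min-max value of $T_{n+1}$ exceeds $\gamma\sigma_{n+1}$ when $|g|/\rho$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}

We now assume $\mathbf{(H_1)}$. Constants $\rC$ are independent of $\rho$, $\sigma_0$, $g$ and $n$. Constants $\rC_\rho$ may depend on $\rho$.

For $g=0$, the ground states of $H_{\sigma_0}$ form the range of $\iota_{\rm el}\otimes\Omega$, and the eigenvalue is isolated. By perturbation theory and Schur's lemma, it remains double for small $|g|$. This provides $\iota_0$, with $v_0\to v_{\rm el}$ as $g\to0$.

Suppose that an intertwining isometry $\iota_n$ onto $\ker T_n=\Ran\cP_n$ is given. The triple $\iota_n^*\Pi_n\iota_n$ is covariant, so it equals $v_n\tau$ for a real $v_n$. We have $|v_n|\le w_n$, and $|v_n|\le\theta$ by \eqref{eq:sub}. For a symmetric $X$ on $\cH_n$ with $\|X\|_n<\infty$, we write
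\[
[X]_n=\iota_n^*X\iota_n,\qquad\|X\|_n'=\|M_n^{-1/4}\cP_n^\perp X\iota_n\| .
\]
We also set
\[
y_n=\max_j\|\Pi_{n,j}\|_n',\qquad\varepsilon_n=|g|w_n,\qquad\eta_n=|g|(y_n+\sigma_n)+\varepsilon_n^2 .
\]
Finally, for $|v|\le\theta$ and a $2\times2$ matrix $x$, we define
\begin{equation}\label{eq:D}
\begin{split}
\mathcal D_v(x)&=\frac{\log(1/\rho)}{4\pi^2}\sum_\lambda\int\Big(b^*xb-\tfrac12(b^*bx+xb^*b)\Big)d\hat k,\\
b&=(1-v\,\hat k\cdot\tau)^{-1}\epsilon^\lambda(\hat k)\cdot\tau .
\end{split}
\end{equation}
In the next lemma, $L$, $W$ and $\chi$ refer to $\sigma=\sigma_n$ and $H'=H_{n+1}$.

\begin{lemma}\label{lm:step}
For $|g|$ small, depending on $\rho$, there is an intertwining isometry $\iota_{n+1}$ onto $\ker T_{n+1}=\Ran\cP_{n+1}$ with the following property. If $X'=X\otimes\chi+Z$ and $\pm Z\le K(L+\sigma_n)^{1/2}$, then
\begin{gather}
\|X'\|_{n+1}\le\rC\|[X]_n\|+\rC\rho^{1/4}\|X\|_n+\rC K\sigma_n^{1/2},\label{eq:s1}\\
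\|X'\|'_{n+1}\le\rC\rho^{1/4}\|X\|_n'+\rC_\rho\varepsilon_n\|X\|_n+\rC K\sigma_n^{1/2},\label{eq:s2}
\end{gather}
and
\begin{equation}\label{eq:s3}
\begin{split}
&\big\|[X']_{n+1}-[X]_n-g^2v_n^2\mathcal D_{v_n}([X]_n)\big\|\\
&\qquad\le\rC_\rho\eta_n\big(\|X\|_n'+\varepsilon_n\|X\|_n\big)+\rC K\sigma_n^{1/2}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $\hat\iota=\iota_n\otimes\Omega$, $Q=1-\hat\iota\hat\iota^*$, $\hat M=1+L/\sigma_{n+1}$ and $\tilde W=W-(E_{n+1}-E_n)$. Then $T_{n+1}=L+\tilde W$ and $L\hat\iota=0$. By Lemma \ref{lm:soft}(c) and \eqref{eq:Lgap},
\begin{equation}\label{eq:equiv}
\begin{gathered}
\pm\tilde W\le\rC_\rho\varepsilon_n\sigma_{n+1}\hat M,\qquad\tfrac12\hat M\le M_{n+1}\le2\hat M,\\
QT_{n+1}Q\ge\rC^{-1}\sigma_{n+1}\hat MQ .
\end{gathered}
\end{equation}

\emph{The new ground states.} Define $\xi=-(QT_{n+1}Q)^{-1}QW\hat\iota$. By \eqref{eq:equiv},
\[
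\|\hat M^{1/2}\xi\|\le\rC_\rho\varepsilon_n .
\]
The kernel of $T_{n+1}$ consists of the vectors $(\hat\iota+\xi)\phi$, with $\phi$ in the kernel of the matrix $\hat\iota^*T_{n+1}(\hat\iota+\xi)$. This kernel is not trivial, by Proposition \ref{prop:gap}. The matrix commutes with all the $D$, so it vanishes. Similarly $s=\xi^*\xi$ is a scalar. We set
\[
\iota_{n+1}=(1+s)^{-1/2}(\hat\iota+\xi).
\]
Since $\cP_{n+1}$ has rank at most $2$, its range is that of $\iota_{n+1}$.

\emph{The leading part of $\xi$.} For $\sigma_{n+1}\le|k|<\sigma_n$, let
\[
\beta(\bk)=gv_n(|k|-v_nk\cdot\tau)^{-1}G(\bk)\cdot\tau,\qquad
\xi_0=\int\iota_n\beta(\bk)\otimes a^*(\bk)\Omega\,d\bk .
\]
Then $\|\hat M^{1/2}\xi_0\|\le\rC_\rho\varepsilon_n$. The component of $L\xi_0+W\hat\iota$ with one photon in the shell is
\[
\big(|k|+\tfrac12k^2-k\cdot\Pi_n\big)\iota_n\beta-gG\cdot\Pi_n\iota_n-\tfrac g2S\cdot\tilde G\iota_n .
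\]
Insert $\Pi_n\iota_n=v_n\iota_n\tau+\cP_n^\perp\Pi_n\iota_n$. By the choice of $\beta$, the leading terms cancel, and there remains
\[
-(\cP_n^\perp\Pi_n\iota_n)\cdot(k\beta+gG)+\tfrac12k^2\iota_n\beta-\tfrac g2S\cdot\tilde G\iota_n .
\]
On the shell, the $\mathrm L^2$ norms of $k\beta$ and $gG$ are $O(|g|\sigma_n)$, and those of $k^2\beta$ and $g\tilde G$ are $O(|g|\sigma_n^2)$. The other components of $L\xi_0+W\hat\iota$ add up to $\frac12g^2\As^2\hat\iota=O(g^2\sigma_n^2)$. Hence
\[
\|\hat M^{-1/2}(L\xi_0+W\hat\iota)\|\le\rC|g|\sigma_n(y_n+\sigma_n).
\]
Now $QT_{n+1}Q(\xi-\xi_0)=-Q(L\xi_0+W\hat\iota)-Q\tilde W\xi_0$. By \eqref{eq:equiv}, we conclude that
\begin{equation}\label{eq:xi}
\|\hat M^{1/2}(\xi-\xi_0)\|\le\rC_\rho\eta_n .
\end{equation}

\emph{The three estimates.} The square root is operator monotone, so $M_{n+1}^{1/2}$ and $\hat M^{1/2}$ are comparable. Thus $\|Z\|_{n+1}\le\rC K\sigma_n^{1/2}$, and we may assume $Z=0$. On $\Ran\cP_n^\perp$ the gap gives $M_n\le\rC\rho(1+T_n/\sigma_{n+1})$. By Lemma \ref{lm:soft}(a), it follows that
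\begin{equation}\label{eq:gain}
\|M_n^{1/4}\cP_n^\perp\chi\hat M^{-1/4}\|\le\rC\rho^{1/4}.
\end{equation}
Decomposing $X$ along $\cP_n$ and $\cP_n^\perp$ gives \eqref{eq:s1}. In particular $\|X'\|_{n+1}\le\rC\|X\|_n$.

In \eqref{eq:s2} we may therefore replace $\iota_{n+1}$ by $\hat\iota$, at the cost of $\rC_\rho\varepsilon_n\|X\|_n$. We have $X'\hat\iota=\hat\iota[X]_n+\cP_n^\perp X\hat\iota$. The first term is controlled by $\|\cP_{n+1}^\perp\hat\iota\|\le\rC_\rho\varepsilon_n$, and the second by \eqref{eq:gain}. This proves \eqref{eq:s2}.

Finally,
\[
(1+s)[X']_{n+1}=[X]_n+\hat\iota^*X'\xi+\xi^*X'\hat\iota+\xi^*X'\xi .
\]
Only the component of $\xi$ in the vacuum of the shell contributes to the two middle terms. It takes values in $\Ran\cP_n^\perp$, and $\xi_0$ has no such component. By \eqref{eq:xi}, these two terms are bounded by $\rC_\rho\eta_n\|X\|_n'$. Again by \eqref{eq:xi},
\[
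\xi^*X'\xi=\int\beta^*[X]_n\beta\,d\bk+O(\varepsilon_n\eta_n\|X\|_n),\qquad
s=\int\beta^*\beta\,d\bk+O(\varepsilon_n\eta_n).
\]
We have $s=O(\varepsilon_n^2)$ and $\beta=gv_nb/(2\pi|k|^{3/2})$, with $b$ as in \eqref{eq:D} for $v=v_n$. Integrating over $|k|$ gives \eqref{eq:s3}.
\end{proof}

The sign of the flow is determined by the following lemma.

\begin{lemma}\label{lm:sign}
The function $\kappa(v)=-\frac1{2\nu}\sum_{j\le\nu}\tr(\tau_j\mathcal D_v(\tau_j))$ is continuous and strictly positive on $[0,\theta]$, and
\[
\kappa(0)=\frac{4(\nu-1)}{3\pi}\log(1/\rho).
\]
The map $\mathcal D_0$ annihilates the scalars. It preserves the traceless matrices, and is negative definite on them for the Hilbert--Schmidt scalar product.
\end{lemma}

\begin{proof}
Since $\tau_j^2=1$ for $j\le\nu$,
\[
\tr(\tau_jb^*\tau_jb)-\tr(b^*b)=-\tfrac12\|[b,\tau_j]\|_{\rm HS}^2 .
\]
So $\kappa(v)\ge0$, and equality would force $b$ to be a scalar $c$ for almost every $(\hat k,\lambda)$. Then $\epsilon^\lambda\cdot\tau=c(1-v\hat k\cdot\tau)$. Taking the trace gives $c=0$. Hence $\epsilon^\lambda\cdot\tau=0$ almost everywhere, which is false.

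Next, $\sum_\lambda\int\epsilon_j^\lambda\epsilon_l^\lambda\,d\hat k=\frac{8\pi}3\delta_{jl}$ gives
\[
\mathcal D_0(x)=\frac{2\log(1/\rho)}{3\pi}\sum_{j\le\nu}(\tau_jx\tau_j-x).
\]
The sum equals $0$ for $x=1$, and $-2(\nu-1)x$ for $x=\tau_l$. If $\nu=2$, it equals $-4x$ for $x=i\tau_1\tau_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Fix $\rho\le1/16$ so that the factors $\rC\rho^{1/4}$ in \eqref{eq:s1} and \eqref{eq:s2} are at most $1/4$. From now on constants may depend on $\rho$ and $v_{\rm el}$, but not on $\sigma_0$, $g$ or $n$. By Lemma \ref{lm:soft}(b), Lemma \ref{lm:step} applies to $X=\Pi_{n,j}$ and $X'=\Pi_{n+1,j}$, with $K=\rC$. It gives
\begin{gather}
w_{n+1}\le\tfrac14w_n+\rC|v_n|+\rC\sigma_n^{1/2},\qquad
y_{n+1}\le\tfrac14y_n+\rC|g|w_n^2+\rC\sigma_n^{1/2},\label{eq:r1}\\
\big|v_{n+1}-v_n+\kappa(v_n)g^2v_n^3\big|\le\rC|g|\big(y_n+\sigma_n+|g|w_n^2\big)^2+\rC\sigma_n^{1/2}.\label{eq:r2}
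\end{gather}
Moreover $\sigma_n^{1/2}\le4^{-n}\sigma_0^{1/2}$, $y_0\le w_0\le\rC$, and $v_0\ge v_{\rm el}/2$ for small $|g|$.

We show by induction that $v_{m+1}\ge\frac9{10}v_m$ for all $m$. Suppose that this holds for $m<n$. Then $0<v_m\le(10/9)^{n-m}v_n$ for $m\le n$. Summing the geometric series in \eqref{eq:r1}, we get
\begin{equation}\label{eq:wy}
w_n\le\rC v_n,\qquad y_n\le\rC|g|v_n^2+\rC2^{-n}v_n .
\end{equation}
Inserting these bounds in \eqref{eq:r2} gives
\begin{equation}\label{eq:ratio}
\frac{v_{n+1}}{v_n}=1-\kappa(v_n)g^2v_n^2+O\big(|g|^3v_n^3\big)+O\big((|g|+\sigma_0^{1/2})2^{-n}\big).
\end{equation}
Recall that $v_n\le\theta$. The right side is therefore at least $9/10$ if we choose first $\sigma_0$ and then $g_0$ small enough. This closes the induction, so \eqref{eq:wy} and \eqref{eq:ratio} hold for all $n$.

Now fix $g\ne0$. By \eqref{eq:ratio} and Lemma \ref{lm:sign},
\[
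\log v_{n+1}-\log v_n\le-\rC^{-1}g^2v_n^2+\rC2^{-n}.
\]
Hence $v_n$ converges, and its limit must be $0$. Since $v_n\ge(9/10)^nv_0$, we also have $2^{-n}v_n^{-2}\to0$. So \eqref{eq:ratio} yields
\[
v_{n+1}^{-2}-v_n^{-2}\longrightarrow2\kappa(0)g^2=\frac{8(\nu-1)}{3\pi}g^2\log(1/\rho).
\]
This proves \eqref{eq:vn}. The bounds \eqref{eq:irrelevant} follow from \eqref{eq:wy}. In particular $\varepsilon_n=O(n^{-1/2})$ and $\eta_n=O(n^{-1})$.

It remains to consider a local $X$, which we may take self-adjoint. For large $n$ it acts on $\cH_n$, and $\|X\|_n\le\|X\|$. Lemma \ref{lm:step} applies to $X'=X\otimes1$ with $K=\rC\|X\|$, because $1-\chi\le\rC L^{1/2}$. By \eqref{eq:s2}, $\|X\|'_n\to0$. Since $ng^2v_n^2\to(2\kappa(0))^{-1}$ and $\mathcal D_{v_n}\to\mathcal D_0$, \eqref{eq:s3} becomes
\[
[X]_{n+1}=[X]_n+\frac1{2\kappa(0)n}\mathcal D_0([X]_n)+o(1/n).
\]
Let $x_n$ be the Hilbert--Schmidt norm of the traceless part of $[X]_n$. By Lemma \ref{lm:sign}, $x_{n+1}\le(1-c/n)x_n+o(1/n)$ for some $c>0$. Therefore $x_n\to0$.
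\end{proof}

\end{document}
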